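\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\UU}{\mathcal U}
\newcommand{\II}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\mm}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\GKdim}{GKdim}
\begin{document}
\title{On the maximal spectra of quantum Schubert cell algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

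\begin{abstract}
Dixmier proved that every primitive ideal of the enveloping algebra of a complex nilpotent Lie algebra is maximal. This fails for the positive part $\UU_q^+(\g)$ of a quantized enveloping algebra, whose maximal ideals were known only in low rank and in special families. We classify them for all simple Lie algebras $\g$, all base fields and all $q$ which are not roots of unity. They form families indexed by the involutions $v$ of the Weyl group, and the corresponding simple quotients have Gelfand--Kirillov dimension $\ell(v)-\dim\ker(v+1)$. This follows from a classification of the maximal ideals of all quantum Schubert cell algebras $\UU^w$ by a system of linear inequalities read off from the Bruhat order. We apply it to the question of when all maximal ideals of $\UU^w$ have finite codimension, or equivalently when $\UU^w$ satisfies Nagata's first chain condition. We prove that this is so for all algebras of quantum matrices, and we answer the question completely in type $A$ and for quantized nilradicals of parabolic subalgebras.
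\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

If $\mathfrak n$ is a complex nilpotent Lie algebra, then all primitive ideals of $\UU(\mathfrak n)$ are maximal and the simple quotients are Weyl algebras \cite[\S4.7]{Di}. For this reason the simple quotients of the positive part $\UU_q^+(\g)$ of a quantized enveloping algebra have been studied as quantum analogs of the Weyl algebras. Primitive ideals of $\UU_q^+(\g)$ need not be maximal, however: already $\UU_q^+(\mathfrak{sl}_3)$ maps onto the quantum plane, which is primitive and not simple. So the first problem is to find the simple quotients.

Launois \cite{La} solved this problem in type $B_2$. Lopes \cite{Lo1} proved that the minimal primitive ideals in type $A$ are maximal, see also the survey \cite[\S2.1]{Lo2}, and Launois and Oppong \cite{LO} studied a family of simple quotients in type $G_2$. For the larger class of quantum Schubert cell algebras, Heckenberger and Kolb \cite{HK} classified the ideals of codimension one. For the quantum function algebras $R_q[G]$ the maximal spectrum was found by Yakimov \cite{Y2}, who proved that all maximal ideals have finite codimension, answering a question of Goodearl and Zhang \cite{GZ}. To our knowledge no classification was available for $\UU_q^+(\g)$ beyond low rank. In this paper we give one for all quantum Schubert cell algebras.

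To state the results we fix some notation. Throughout, $\KK$ is any field, $q\in\KK^*$ is not a root of unity, and $\g$ is a finite dimensional simple Lie algebra with Weyl group $W$, weight lattice $P$ and positive roots $\Delta^+$. For $w\in W$ let $\UU^w$ be the quantum Schubert cell algebra of De Concini, Kac and Procesi \cite{DKP}. It deforms the enveloping algebra of the nilpotent Lie algebra with roots
\[
\Phi_w=\Delta^+\cap w(-\Delta^+).
\]
For the longest element $w_0$ one has $\UU^{w_0}\cong\UU_q^+(\g)$. The torus invariant prime ideals $I_w(u)$ of $\UU^w$ are indexed by the elements $u\le w$ in the Bruhat order \cite{Go,MC,Y1}. The Goodearl--Letzter theory \cite{GL} gives a partition
\[
\Prim\UU^w=\bigsqcup_{u\le w}\Prim_u\UU^w,
\]
where $\Prim_u\UU^w$ is homeomorphic to the maximal spectrum of a Laurent polynomial ring in $\dim\ker(u+w)$ variables \cite{BCL,Y4}. This describes each stratum, but does not say which ideals are contained in ideals of other strata; see the discussion in \cite[\S1.1]{LY}. Set
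\[
C(u,w)=\{\be\in\Delta^+\mid us_\be\le w,\ \ell(us_\be)=\ell(u)+1\}.
\]

\begin{theorem}\label{t1}
For all $u\le w$ the following are equivalent.

(a) The stratum $\Prim_u\UU^w$ contains a maximal ideal of $\UU^w$.

(b) All ideals in $\Prim_u\UU^w$ are maximal.

(c) There exists $\la\in P$ such that
\begin{equation}\label{crit}
w\la=-u\la\quad\text{and}\quad\ip{\la}{\be^\vee}>0\ \text{ for all }\be\in C(u,w).
\end{equation}

If these hold and $M\in\Prim_u\UU^w$, then $M/I_w(u)$ is generated by central elements of $\UU^w/I_w(u)$, and
\begin{equation}\label{gk}
\GKdim(\UU^w/M)=\ell(w)-\ell(u)-\dim\ker(u+w).
\end{equation}
\end{theorem}

For $w=w_0$ the system \eqref{crit} can be solved in closed form. We count the identity of $W$ as an involution.

\begin{theorem}\label{t2}
For every simple Lie algebra $\g$,
\[
\Max\UU_q^+(\g)=\bigsqcup_{v\in W,\ v^2=1}\Prim_{w_0v}\UU_q^+(\g).
\]
The piece indexed by $v$ is homeomorphic to the maximal spectrum of a Laurent polynomial ring in $\dim\ker(v+1)$ variables, and its closure in $\Max\UU_q^+(\g)$ is the union of the pieces indexed by the involutions $v'\le v$. The corresponding simple quotients have Gelfand--Kirillov dimension $\ell(v)-\dim\ker(v+1)$.
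\end{theorem}

The case $v=w_0$ in type $A$ is the result of Lopes. In type $G_2$, for example, there are eight families. The simple quotients have dimension $0$ in three of them, dimension $2$ in two, and dimension $4$ in three.

Next we consider the analog for $\UU^w$ of the Goodearl--Zhang question. We say that $w$ has property (F) if all maximal ideals of $\UU^w$ have finite codimension. By Theorem \ref{tprimes} (ii) below, this is equivalent to Nagata's first chain condition: all maximal chains in $\Spec\UU^w$ have length $\GKdim\UU^w=\ell(w)$.

\begin{theorem}\label{t3}
(i) If $\ip{\be}{\be'}\ge0$ for all $\be,\be'\in\Phi_w$, then $w$ has property (F).

(ii) In type $A$, a permutation has property (F) if and only if it avoids the pattern $321$.

(iii) Assume that $\Phi_w$ is the set of roots of the nilradical of a proper standard parabolic subalgebra. Then $w$ has property (F) if and only if this subalgebra is maximal and corresponds to a minuscule or a cominuscule node.
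\end{theorem}

The algebras of quantum $m\times n$ matrices are the algebras in (iii) for the maximal parabolic subalgebras in type $A$, see \cite{MC}. So all of their maximal ideals have finite codimension. We do not claim that the condition in (i) is necessary outside the cases (ii) and (iii).

The proof of Theorem \ref{t1} has two steps. In Section \ref{sep} we show that the normal elements $d_\la$ of a localization of $\UU^w/I_w(u)$ are part of a basis which is compatible with all larger invariant primes, and we determine which $d_\la$ lie in these primes. The latter question turns out not to depend on $(\KK,q)$, so it can be answered at $q=1$ by the geometry of Schubert varieties. In Section \ref{max} we project onto the span of the central $d_\la$. The technique of testing comaximality by a projection onto a direct summand spanned by normal elements is due to Yakimov \cite[\S\S7--8]{Y2}, who used it for $R_q[G]$. Multiplicative properties of extremal minors with respect to dual canonical bases go back to Caldero \cite{Ca} and Kimura \cite{Ki}; we prove the form that we need. Theorem \ref{t3} is proved in Section \ref{fin}.

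\section{Previous results on quantum Schubert cell algebras}

\subsection{Quantized enveloping algebras}
Let $\al_i$, $s_i$ and $\omega_i$ be the simple roots, simple reflections and fundamental weights of $\g$, and let $\rho=\sum_i\omega_i$. Let $Q$ be the root lattice, $Q^+=\sum_i\mathbb N\al_i$, and $P^+$ the set of dominant weights. The invariant form is normalized by $\ip\al\al=2$ for short roots, and $\be^\vee=2\be/\ip\be\be$.

We follow the conventions of \cite{Ja} for $\UU_q(\g)$. In particular
\begin{equation}\label{cop}
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,
\end{equation}
and $K_i$ acts on vectors of weight $\nu$ by $q^{\ip{\al_i}{\nu}}$. Let $\UU_+$ and $\UU_-$ be the subalgebras generated by the $E_i$ and by the $F_i$. The algebra $\UU^w\subseteq\UU_-$ is generated by Lusztig's root vectors $F_\be$, $\be\in\Phi_w$, for a reduced word of $w$. It is a noetherian domain, isomorphic to its counterpart in $\UU_+$.

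For $\la\in P^+$ let $V(\la)$ be the irreducible module with highest weight vector $v_\la$. For $y\in W$ let $v_{y\la}$ be the vector of weight $y\la$ obtained from $v_\la$ by applying divided powers of the $F_i$ along a reduced word of $y$. Let $\xi_{y\la}\in V(\la)^*$ take the value $1$ on $v_{y\la}$ and vanish on the other weight spaces. The Demazure modules are
\[
V_y(\la)=\UU_+v_{y\la},\qquad V^y(\la)=\UU_-v_{y\la}.
\]
Embed $V(\la+\mu)$ in $V(\la)\otimes V(\mu)$ by $v_{\la+\mu}\mapsto v_\la\otimes v_\mu$. An $\mathfrak{sl}_2$ computation gives
\begin{equation}\label{ext}
v_{y(\la+\mu)}\mapsto v_{y\la}\otimes v_{y\mu}\quad\text{for all }y\in W.
\end{equation}
The duals of these embeddings make $R^+=\bigoplus_{\la\in P^+}V(\la)^*$ an algebra, in which $\xi_{y\la}\xi_{y\mu}=\xi_{y(\la+\mu)}$. It has the ideals
\[
J_y=\bigoplus_\la V_y(\la)^\perp,\qquad J^y=\bigoplus_\la V^y(\la)^\perp.
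\]

\subsection{The algebras $S_w$ and their graded prime ideals}
The elements $\xi_{w\la}$ are regular and normal in $R^+/J_w$. Let $S_w$ be the subalgebra of the corresponding localization consisting of the fractions $\eta\,\xi_{w\la}^{-1}$ with $\eta\in V(\la)^*$. If $\eta$ is supported on $V(\la)_\nu$, we give this fraction the degree $\nu-w\la$. Then $S_w$ is $Q^+$-graded with degree zero part $\KK$. The grading defines an action of a torus $\mathbb T$ whose invariant ideals are the graded ideals.

By \cite[Theorem 2.6]{Y2} there is a graded antiisomorphism $S_w\to\UU^w$. We use it to identify the ideals of the two algebras, and work with $S_w$ from now on. For $u\le w$ set
\[
I_w(u)=\Span\{\eta\,\xi_{w\la}^{-1}\mid\la\in P^+,\ \eta\in V^u(\la)^\perp\}.
\]

\begin{theorem}[{\cite[Theorems 3.1, 5.7, 5.8]{Y3}}]\label{tprimes}
(i) The map $u\mapsto I_w(u)$ is an isomorphism from the Bruhat interval $[1,w]$ to the poset of graded prime ideals of $S_w$. The height of $I_w(u)$ is $\ell(u)$.

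(ii) The algebra $S_w$ is catenary, and $\GKdim(S_w/J)=\ell(w)-\operatorname{ht}J$ for every prime ideal $J$.
\end{theorem}

Fix $u\le w$ and denote
\[
A=S_w/I_w(u),\qquad\II=\bigcap_{\be\in C(u,w)}I_w(us_\be)/I_w(u),
\]
with $\II=A$ if $u=w$. Every nonzero graded prime of $A$ contains $\II$. For $\mu\in P^+$ let
\[
d_\mu=\xi_{u\mu}\xi_{w\mu}^{-1}\in A.
\]
These are nonzero normal elements, as will be seen again in Section \ref{sep}. We have $d_\rho\in\II$, because $u\rho$ is not a weight of $V^y(\rho)$ for $y>u$. Hence
\[
A^\circ=A[d_\mu^{-1},\ \mu\in P^+]
\]
has no nonzero proper graded ideals. Let $Z$ be its center. Let $\Spec_uS_w$ be the set of primes whose largest graded subideal is $I_w(u)$, and $\Prim_uS_w$ the set of primitive ones among them. The results of Goodearl and Letzter take the following form.

\begin{theorem}[{\cite{GL}, \cite[Chapters II.3, II.6, II.8]{BG}}]\label{tGL}
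(i) The algebra $Z$ is a Laurent polynomial ring over $\KK$ in finitely many homogeneous elements. Its degree zero part is $\KK$.

(ii) The primes of $A^\circ$ are the ideals $\mathfrak pA^\circ$, $\mathfrak p\in\Spec Z$. Contracting them to $S_w$ gives a homeomorphism $\Spec Z\to\Spec_uS_w$, which maps $\Max Z$ onto $\Prim_uS_w$.

(iii) If $\KK$ is algebraically closed, then $\mathbb T$ acts transitively on $\Prim_uS_w$.
\end{theorem}

\subsection{Canonical bases}\label{cb}
Let $B_\pm$ and $B(\la)$ be the canonical bases of the integral forms of $\UU_\pm$ and $V(\la)$ over $\mathbb Z[\mathsf q^{\pm1}]$, where $\mathsf q$ is an indeterminate \cite{Lu}. The vectors $v_{y\la}$ belong to $B(\la)$.

\begin{theorem}[{Kashiwara \cite[Proposition 8.2.2]{K1}, see also \cite[\S\S2.5--2.6]{K2}}]\label{tK}
For all $y\in W$, $\la\in P^+$ and either sign, the map $x\mapsto xv_{y\la}$ sends $B_\pm$ into $B(\la)\cup\{0\}$. Two distinct elements of $B_\pm$ have the same image only if this image is $0$.
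\end{theorem}

Specializing $\mathsf q$ to $q$ turns $B(\la)$ into a basis of $V(\la)$ and $B_\pm$ into spanning sets of $\UU_\pm$. Therefore $V_y(\la)$ and $V^y(\la)$ have the bases
\[
B_y(\la)=B_+v_{y\la}\setminus\{0\},\qquad B^y(\la)=B_-v_{y\la}\setminus\{0\}.
\]
We write $b^*$ for the element of the dual basis of $V(\la)^*$ corresponding to $b\in B(\la)$.

One can also specialize to $(\KK,q)=(\CC,1)$, which gives the modules over $\g$. The definitions of $R^+$, $S_w$, $I_w(u)$, $A$, $\II$ and $d_\mu$ make sense there too. We call this \emph{the classical case}.

\section{Separation of the normal elements of the graded prime factors}\label{sep}

\subsection{Statement of the main result}
We will see that $d_\mu d_{\mu'}\in q^{\mathbb Z}d_{\mu+\mu'}$. For $\la=\la_1-\la_2$ with $\la_1,\la_2\in P^+$, set $d_\la=d_{\la_1}d_{\la_2}^{-1}\in A^\circ$. This element is well defined up to a power of $q$, and has degree $(u-w)\la$.

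\begin{theorem}\label{tsep}
(i) For all $\la\in P$ and $a\in A^\circ$ of degree $\ga$,
\begin{equation}\label{dcomm}
d_\la a=q^{-\ip{(u+w)\la}{\ga}}a\,d_\la.
\end{equation}

(ii) There is a decomposition of $A^\circ$ into a direct sum of lines with the following properties. The lines are permuted by right multiplication by each $d_\la$, the spaces $\KK d_\la$ are among them, and $A$ and $\II$ are sums of some of them.

(iii) We have $d_\la\in A$ if and only if $\ip\la{\be^\vee}\ge0$ for all $\be\in C(u,w)$. We have $d_\la\in\II$ if and only if $\ip\la{\be^\vee}>0$ for all $\be\in C(u,w)$.
\end{theorem}

\subsection{Multiplication by extremal vectors}\label{mult}
This subsection applies to the classical case as well.

\begin{lemma}\label{lmult}
Let $y\in W$, $\la,\mu\in P^+$, $\eta\in V(\la)^*$ and $\ga\in Q^+$. Put $v=v_{y(\la+\mu)}$. For $x\in\UU_+$ of degree $\ga$,
\[
(\eta\,\xi_{y\mu})(xv)=\eta(xv_{y\la}),\qquad(\xi_{y\mu}\eta)(xv)=q^{\ip\ga{y\mu}}\eta(xv_{y\la}).
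\]
For $x\in\UU_-$ of degree $-\ga$,
\[
(\eta\,\xi_{y\mu})(xv)=q^{-\ip\ga{y\mu}}\eta(xv_{y\la}),\qquad(\xi_{y\mu}\eta)(xv)=\eta(xv_{y\la}).
\]
\end{lemma}

\begin{proof}
Apply $\Delta(x)$ to \eqref{ext}. Only the term which has degree zero in the factor paired with $\xi_{y\mu}$ contributes. By \eqref{cop}, in the four cases this term is $x\otimes1$, $K_\ga\otimes x$, $x\otimes K_\ga^{-1}$ and $1\otimes x$, where $K_\ga$ acts on weight $\nu$ by $q^{\ip\ga\nu}$.
\end{proof}

Thus, if $\eta$ is supported on $V(\la)_\nu$, then
\begin{equation}\label{xicomm}
\begin{aligned}
\xi_{w\mu}\eta&\equiv q^{\ip{\nu-w\la}{w\mu}}\eta\,\xi_{w\mu}\pmod{J_w},\\
\xi_{u\mu}\eta&\equiv q^{\ip{u\la-\nu}{u\mu}}\eta\,\xi_{u\mu}\pmod{J^u}.
\end{aligned}
\end{equation}
For $a\in A$ of degree $\ga$ this gives $\xi_{w\mu}a=q^{\ip\ga{w\mu}}a\,\xi_{w\mu}$ and $\xi_{u\mu}a=q^{-\ip\ga{u\mu}}a\,\xi_{u\mu}$. Hence $d_\mu d_{\mu'}\in q^{\mathbb Z}d_{\mu+\mu'}$, and \eqref{dcomm} holds for $a\in A$ and dominant $\la$.

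By Theorem \ref{tK}, each $b\in B_w(\la)$ equals $xv_{w\la}$ for a unique $x\in B_+$. Put $b_+=xv_{w(\la+\mu)}$. It is nonzero by Lemma \ref{lmult}, so it lies in $B_w(\la+\mu)$. In the same way, for $b=xv_{u\la}\in B^u(\la)$ with $x\in B_-$, put $b_-=xv_{u(\la+\mu)}\in B^u(\la+\mu)$. Evaluating on $B_w(\la+\mu)$ and $B^u(\la+\mu)$, we obtain from Lemma \ref{lmult} that
\begin{align}
b^*\xi_{w\mu}&\equiv(b_+)^*\pmod{J_w}&&\text{for }b\in B_w(\la),\label{plus}\\
b^*\xi_{u\mu}&\equiv q^m(b_-)^*\pmod{J^u}&&\text{for }b\in B^u(\la),\label{minus}
\end{align}
where $m\in\mathbb Z$.

By \eqref{plus}, $b^*\xi_{w\la}^{-1}=(b_+)^*\xi_{w(\la+\mu)}^{-1}$. So the elements $b^*\xi_{w\la}^{-1}$, for $\la\in P^+$ and $b\in B_w(\la)$, form a basis $\BB$ of $S_w$, indexed by $\varinjlim B_w(\la)$. For $y\le w$ the ideal $I_w(y)$ is spanned by those elements of $\BB$ which can be written with $b\notin B^y(\la)$. Denote the set of remaining elements by $\BB^y$. Then $\BB^u$ is a basis of $A$, and $I_w(y)/I_w(u)$ has the basis $\BB^u\setminus\BB^y$ for $u\le y\le w$. The index sets of $\BB$ and $\BB^y$ do not depend on $(\KK,q)$.

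\subsection{The classical case}
Let $G$ be the simply connected complex group with Lie algebra $\g$. Let $H_\pm$ be its opposite Borel subgroups, with unipotent radicals $N_\pm$. In $G/H_+$ consider
\[
X^y=\overline{H_-yH_+/H_+},\qquad\Gamma_w=H_+wH_+/H_+,\qquad\Omega_w=wH_-H_+/H_+.
\]
We use three standard facts, see \cite[\S\S1.3, 1.4, 2.1]{Br}.

(1) The variety $X^y$ is normal, and it meets $\Omega_w$ if and only if $y\le w$.

(2) (Chevalley) The divisor of the section $\xi_{u\mu}$ on $X^u$ is $\sum\ip\mu{\be^\vee}X^{us_\be}$, where the sum is over the $\be\in\Delta^+$ with $\ell(us_\be)=\ell(u)+1$.

(3) (Kazhdan--Lusztig) For $N=N_-\cap wN_-w^{-1}$, the action map $N\times\Gamma_w\to\Omega_w$ is an isomorphism.

\begin{lemma}\label{lcl}
In the classical case $A$ is a domain, the elements $d_\mu$ are nonzero, and Theorem \ref{tsep} (iii) holds.
\end{lemma}

\begin{proof}
For $y\le w$ let $Y_y$ be the scheme theoretic intersection $X^y\cap\Gamma_w$. Since $X^y\cap\Omega_w$ is $N$-stable, (3) identifies it with $N\times Y_y$. By (1), $Y_y$ is reduced, irreducible and normal.

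The ring $\CC[\Omega_w]$ consists of the fractions $\eta/\xi_{w\la}$, $\eta\in V(\la)^*$. Such a fraction vanishes on $\Gamma_w$ exactly when $\eta\perp V_w(\la)$, and on $X^y\cap\Omega_w$ exactly when $\eta\perp V^y(\la)$. Hence $S_w=\CC[\Gamma_w]$, $I_w(y)$ is the ideal of $Y_y$, and $A=\CC[Y_u]$.

The function $\xi_{u\mu}/\xi_{w\mu}$ on $X^u\cap\Omega_w$ is nonzero and $N$-invariant. So it is the pullback of $d_\mu$ from $Y_u$. By (2), for all $\la\in P$ the divisor of $d_\la$ on $Y_u$ is
\[
\sum_{\be\in C(u,w)}\ip\la{\be^\vee}\,Y_{us_\be}.
\]
Both statements in Theorem \ref{tsep} (iii) now follow from the normality of $Y_u$.
\end{proof}

\subsection{Proof of Theorem \ref{tsep}}
Let $\mathbf b=b^*\xi_{w\la}^{-1}\in\BB^u$, so that $b\in B^u(\la)$. By \eqref{xicomm} and \eqref{minus}, for $\mu\in P^+$ we have
\[
\mathbf b\,d_\mu\in q^{\mathbb Z}\,(b_-)^*\xi_{w(\la+\mu)}^{-1}\quad\text{in }A.
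\]
The element $(b_-)^*\xi_{w(\la+\mu)}^{-1}$ is either zero in $A$ or belongs to $\BB^u$. Which case occurs, and its index in the second case, do not depend on $(\KK,q)$. In the classical case multiplication by $d_\mu$ is injective, by Lemma \ref{lcl}. So there is an injective map $\tau_\mu\colon\BB^u\to\BB^u$, independent of $(\KK,q)$, such that
\[
\mathbf b\,d_\mu\in q^{\mathbb Z}\tau_\mu(\mathbf b)\quad\text{for all }\mathbf b\in\BB^u.
\]
Note that $1\in\BB^u$, so $d_\mu\in q^{\mathbb Z}\tau_\mu(1)$ is nonzero.

Part (i) now follows from \S\ref{mult} by localization. The space $Ad_\mu^{-1}$ is the direct sum of the lines $\KK\mathbf b\,d_\mu^{-1}$, $\mathbf b\in\BB^u$. The inclusion $Ad_\mu^{-1}\subseteq Ad_{\mu+\mu'}^{-1}$ sends lines to lines. Taking the union over $\mu$ gives a decomposition of $A^\circ$ with the properties in (ii).

Let $\la=\la_1-\la_2$ with $\la_1,\la_2\in P^+$. Then $d_\la\in A$ if and only if $\tau_{\la_1}(1)=\tau_{\la_2}(\mathbf b)$ for some $\mathbf b\in\BB^u$. In that case $d_\la\in\KK^*\mathbf b$, and $d_\la\in\II$ if and only if $\mathbf b\notin\BB^{us_\be}$ for all $\be\in C(u,w)$. These conditions do not depend on $(\KK,q)$. So (iii) follows from Lemma \ref{lcl}.\qed

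\medskip
We record a consequence for the Bruhat order. It is closely related to Dyer's results on the cones spanned by Bruhat intervals \cite{Dy}.

\begin{corollary}\label{cord}
Let $\la\in P$ and $u\le y\le w$. If $\ip\la{\be^\vee}\ge0$ for all $\be\in C(u,w)$, then $u\la-y\la\in Q^+$. If all these inequalities are strict and $y\ne u$, then also $u\la\ne y\la$.
\end{corollary}

\begin{proof}
We have $C(u,y)\subseteq C(u,w)$. Apply Theorem \ref{tsep} (iii) to the pair $(u,y)$. The element $d_\la$ has degree $u\la-y\la$ and lies in the $Q^+$-graded algebra $S_y/I_y(u)$. In the second case it lies in a proper ideal, so its degree is not zero.
\end{proof}

\section{A classification of the maximal ideals of $\UU^w$ and $\UU_q^+(\g)$}\label{max}

\subsection{A projection onto central elements}
Set
\[
L=P\cap\ker(u+w),\qquad Z'=\Span\{d_\la\mid\la\in L\}.
\]
By \eqref{dcomm}, $Z'\subseteq Z$. For $\la\in L$ the degree of $d_\la$ is $2u\la$, so these elements are linearly independent. Thus $Z'$ is a Laurent polynomial ring in $\dim\ker(u+w)$ variables. The next lemma recovers the dimension formula of \cite{BCL,Y4}.

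\begin{lemma}\label{lfinite}
The algebra $Z$ is a finite $Z'$-module.
\end{lemma}

\begin{proof}
Let $z\in Z$ be nonzero of degree $\ga$. Since $z$ commutes with all $d_\mu$ and $q$ is not a root of unity, \eqref{dcomm} gives $(u^{-1}+w^{-1})\ga=0$. So $\la=u^{-1}\ga$ lies in $L$, and $d_\la$ has degree $2\ga$. By Theorem \ref{tGL} (i), $z^2d_\la^{-1}\in\KK$. Hence $Z$ is generated by finitely many elements whose squares lie in $Z'$.
\end{proof}

Let $\pi\colon A^\circ\to Z'$ be the projection along all lines of Theorem \ref{tsep} (ii) other than the $\KK d_\la$, $\la\in L$. Multiplication by $d_\la$, $\la\in L$, permutes the lines in $Z'$, and therefore also the remaining lines. So $\pi$ is $Z'$-linear. Since $\II$ is a sum of lines,
\begin{equation}\label{proj}
\pi(\II)=\Span\{d_\la\mid\la\in L,\ d_\la\in\II\}.
\end{equation}

\subsection{Proof of Theorem \ref{t1}}
We regard the ideals in $\Spec_uS_w$ as ideals of $A$. They do not contain $d_\rho\in\II$, while all other primes of $A$ contain $\II$. The implication (b)$\Rightarrow$(a) is clear.

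\medskip
(c)$\Rightarrow$(b). Let $\la$ satisfy \eqref{crit} and put $z=d_\la$. By Theorem \ref{tsep}, $z$ is central and lies in $\II$. Let $M=A\cap\mm A^\circ$ with $\mm\in\Max Z$. The field $Z/\mm$ is finite over $\KK$ and $z$ is a unit of $Z$. So $f(z)\in\mm$ for some polynomial $f$ over $\KK$ with $f(0)\ne0$. Then $f(z)\in M$, and hence $M+\II=A$.

A prime of $A$ which strictly contains $M$ lies outside $\Spec_uS_w$, by Theorem \ref{tGL} (ii). It would thus contain $M+\II=A$. Therefore $M$ is maximal.

\medskip
We prove the last two statements of the theorem in this setting. For $\mu\in P^+$ and $n$ large, $d_{n\la-\mu}\in A$ by Theorem \ref{tsep} (iii). So $A^\circ=A[z^{-1}]$, and $\mm=\mathfrak n[z^{-1}]$ for $\mathfrak n=\mm\cap A$. If $a\in M$, then $z^na\in\mathfrak nA$ for some $n$. But $z$ is invertible modulo $\mathfrak nA$, because $f(z)\in\mathfrak n$. Hence $M=\mathfrak nA$ is generated by central elements.

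All primes between $I_w(u)$ and $M$ lie in $\Spec_uS_w$. By catenarity, Theorem \ref{tGL} (ii) and Lemma \ref{lfinite}, the height of $M$ in $S_w$ is $\ell(u)+\dim\ker(u+w)$. Now \eqref{gk} follows from Theorem \ref{tprimes} (ii).

\medskip
(a)$\Rightarrow$(c). Let $M\in\Prim_uS_w$ be maximal. Since $\II\not\subseteq M$, we have
\begin{equation}\label{comax}
M+\II=A.
\end{equation}

We first reduce to the case when $\KK$ is algebraically closed. The algebra $A$ and the ideal $\II$ are compatible with extension of scalars to $\overline\KK$, by their descriptions in \S\ref{mult}. The ideal $M\otimes\overline\KK$ contains no $d_\mu$, so it generates a proper ideal of $A^\circ\otimes\overline\KK$. It is therefore contained in a primitive ideal of the stratum of $u$ over $\overline\KK$, and that ideal again satisfies \eqref{comax}. Condition (c) does not involve the field. So we may assume that $\KK=\overline\KK$ and that some $M\in\Prim_uS_w$ satisfies \eqref{comax}.

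Since $\II$ is $\mathbb T$-stable, Theorem \ref{tGL} (iii) shows that \eqref{comax} holds for every $M\in\Prim_uS_w$. Choose $\mm'\in\Max Z'$ and set $M'=A\cap\mm'A^\circ$. By Lemma \ref{lfinite}, every prime of $A^\circ$ containing $\mm'$ has the form $\mm A^\circ$ with $\mm\in\Max Z$. As $A^\circ$ is noetherian, $\mm'A^\circ$ contains a finite product of such primes. Hence $M'$ contains a finite product of ideals from $\Prim_uS_w$, and so $M'+\II=A$.

Write $1=a+c$ with $a\in M'$ and $c\in\II$. Since $\pi$ is $Z'$-linear, $\pi(a)\in\mm'$. Therefore $\pi(c)=1-\pi(a)\ne0$. By \eqref{proj} there is $\la\in L$ with $d_\la\in\II$. By Theorem \ref{tsep} (iii), $\la$ satisfies \eqref{crit}.\qed

\subsection{Proof of Theorem \ref{t2}}
Let $w=w_0$ and $u=w_0v$. The equation $w\la=-u\la$ becomes $v\la=-\la$. For $\be\in\Delta^+$ we have $us_\be>u$ if and only if $v\be<0$. We show that \eqref{crit} has a solution if and only if $v^2=1$.

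Suppose that $v^2=1$, and take $\la=\rho-v\rho$. Then $v\la=-\la$. If $\be>0$ and $v\be<0$, then
\[
\ip\la{\be^\vee}=\ip\rho{\be^\vee}-\ip\rho{v\be^\vee}>0.
\]
So \eqref{crit} holds.

Conversely, let $\la$ satisfy \eqref{crit}. Let $\Delta_\la$ be the root system consisting of the roots orthogonal to $\la$. It is stable under $v$. If $\be>0$ and $v\be<0$, then Corollary \ref{cord} applied to $y=us_\be$ gives $s_\be\la\ne\la$, that is, $\be\notin\Delta_\la$. Therefore $v$ preserves the positive system $\Delta_\la\cap\Delta^+$, and so does $v^2$. On the other hand $v^2$ fixes $\la$, so it belongs to the Weyl group of $\Delta_\la$. An element of this group which preserves a positive system is trivial. Hence $v^2=1$.

We have $\ell(w_0)-\ell(u)=\ell(v)$ and $\ker(u+w_0)=\ker(v+1)$. So Theorems \ref{t1} and \ref{tGL} and Lemma \ref{lfinite} give all statements except the one on closures. The intersection of the ideals in $\Prim_uS_{w_0}$ is $\mathbb T$-stable, hence equal to $I_{w_0}(u)$. An ideal in $\Prim_{w_0v'}S_{w_0}$ contains it if and only if $w_0v'\ge w_0v$, that is, $v'\le v$.\qed

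\section{Maximal ideals of finite codimension and the first chain condition}\label{fin}

\subsection{Subwords}
A finitely generated algebra is finite dimensional exactly when its Gelfand--Kirillov dimension is zero. By Theorem \ref{t1}, $w$ has property (F) if and only if
\begin{equation}\label{zero}
\dim\ker(u+w)=\ell(w)-\ell(u)
\end{equation}
for all $u\le w$ such that \eqref{crit} has a solution. We now express this in terms of reduced words. For the exchange, subword and lifting properties of Coxeter groups we refer to \cite[Chapters 1--2]{BB}.

Fix a reduced word $w=\sigma_1\cdots\sigma_l$, and let $a_j$ be the simple root of the simple reflection $\sigma_j$. Put $w_{<j}=\sigma_1\cdots\sigma_{j-1}$ and $w_{\le j}=w_{<j}\sigma_j$. The roots $\be_j=w_{<j}a_j$ are the elements of $\Phi_w$. For every $F\subseteq[1,l]$,
\begin{equation}\label{delete}
\prod_{i<j,\ i\notin F}\sigma_i=\Big(\prod_{i<j,\ i\in F}s_{\be_i}\Big)w_{<j},
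\end{equation}
with both products taken in increasing order of $i$.

We call $D\subseteq[1,l]$ a \emph{$u$-set} if deleting the letters in the positions from $D$ leaves a reduced word of $u$. Given $D$, let $u_{<j}$, $u_{\le j}$ and $u_{>j}$ be the products of the remaining letters in the indicated positions. For a weight $\la$ set
\[
m_j=\ip{u_{>j}\la}{a_j^\vee},\qquad n_j=\begin{cases}m_j,&j\in D,\\0,&j\notin D.\end{cases}
\]

\begin{lemma}\label{lpath}
Let $D$ be a $u$-set.

(i) If $w\la=-u\la$, then $2u\la=\sum_jn_j\be_j$, and for all $k\in[1,l]$,
\begin{equation}\label{bal}
2(m_k-n_k)=\sum_{i<k}n_i\ip{\be_i}{\be_k^\vee}-\sum_{i>k}n_i\ip{\be_i}{\be_k^\vee}.
\end{equation}

(ii) Equality \eqref{zero} holds if and only if the roots $\be_j$, $j\in D$, are pairwise orthogonal.
\end{lemma}

\begin{proof}
(i) Put $\nu_j=w_{\le j}u_{>j}\la$. Then $\nu_0=u\la$, $\nu_l=w\la$ and $\nu_j=\nu_{j-1}-n_j\be_j$. This gives the first formula, and also
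\[
2\nu_k=\sum_{i>k}n_i\be_i-\sum_{i\le k}n_i\be_i.
\]
Since $\be_k=-w_{\le k}a_k$, we have $m_k=-\ip{\nu_k}{\be_k^\vee}$, and \eqref{bal} follows.

(ii) If the roots are pairwise orthogonal, then by \eqref{delete} $uw^{-1}$ is a product of $|D|$ reflections in orthogonal roots. Its $(-1)$-eigenspace has dimension $|D|=\ell(w)-\ell(u)$, which is \eqref{zero}.

Conversely, by (i) the linear map $\la\mapsto(n_j)_{j\in D}$ is injective on $\ker(u+w)\subseteq P\otimes\mathbb Q$. If \eqref{zero} holds, its image is $\mathbb Q^D$. Choose $\la$ which is mapped to the coordinate vector of $i\in D$. Then \eqref{bal} gives $\ip{\be_i}{\be_k^\vee}=0$ for all $k\in D\setminus\{i\}$.
\end{proof}

\subsection{Proof of Theorem \ref{t3} (i)}
Let $u$ and $\la$ satisfy \eqref{crit}. Choose a $u$-set $D$ for which $(n_l,\dots,n_1)$ is lexicographically largest. Greedy choices of this kind appear in the theory of subword complexes, see \cite{JS}. By Lemma \ref{lpath} (ii), it suffices to show that the roots $\be_j$, $j\in D$, are pairwise orthogonal. We will use the implication
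\begin{equation}\label{greedy}
k\notin D\ \text{ and }\ u_{\le k}\le w_{<k}\quad\Longrightarrow\quad m_k\le0.
\end{equation}
It holds because in this situation there is a $u$-set which contains $k$ and agrees with $D$ after the position $k$.

\medskip
\emph{Step 1: $n_j\ge0$ for all $j\in D$.} Put $r=u_{>j}^{-1}a_j$. Then $n_j=\ip\la{r^\vee}$ and $ur=u_{<j}a_j$.

If $ur<0$, then the exchange property gives a $u$-set which does not contain $j$ and agrees with $D$ after the position $j$. So $n_j\ge0$ by the choice of $D$.

If $r<0$, then the exchange property gives $k>j$, $k\notin D$, such that $\sigma_jx=x\sigma_k$ and $xa_k=a_j$, where $x$ is the product of the remaining letters strictly between $j$ and $k$. Then $r=-u_{>k}^{-1}a_k$ and $u_{\le k}=u_{<j}\sigma_jx\le w_{<k}$. By \eqref{greedy}, $n_j=-m_k\ge0$.

If $r>0$ and $ur>0$, then $u<us_r=u_{<j}\sigma_ju_{>j}\le w$. By Corollary \ref{cord}, $u\la-us_r\la=n_j\,ur$ lies in $Q^+$. So again $n_j\ge0$.

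\medskip
\emph{Step 2: the roots indexed by $F=\{j\mid n_j>0\}$ are pairwise orthogonal.} We show by induction on $k\in F$ that $\be_k$ is orthogonal to $\be_i$ for all $i\in F$ with $i>k$. The left side of \eqref{bal} is zero, and the first sum on the right is zero by induction. All terms of the second sum are nonnegative by the hypothesis on $\Phi_w$. So they all vanish.

\medskip
\emph{Step 3: deleting only the positions in $F$ leaves a reduced word.} Suppose not. Let $k\notin F$ be the smallest position such that the letters in $[1,k]\setminus F$ form a nonreduced word. For $j\le k$ let $y_j$ be the product of the letters in $[1,j-1]\setminus F$. Then $y_k\sigma_k<y_k$, so $y_ja_j=-y_ka_k$ for some $j<k$, $j\notin F$. By \eqref{delete} and Step 2 this means that
\[
\be_j+\be_k=\sum_{i\in F,\ j<i<k}\ip{\be_k}{\be_i^\vee}\be_i.
\]
The left side is nonzero, so $\ip{\be_i}{\be_k}>0$ for some $i\in F$ with $i<k$. If $i\in F$ and $i>k$, then $\be_i$ is orthogonal to $\be_j+\be_k$. By the hypothesis on $\Phi_w$, it is then orthogonal to $\be_k$. Now \eqref{bal} gives $m_k>n_k=0$. In particular $k\notin D$.

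The element $u_{\le k}$ has the form $y\sigma_k$ with $y\le y_k$. Since $y_k\sigma_k<y_k$, the lifting property gives $u_{\le k}\le y_k\le w_{<k}$. This contradicts \eqref{greedy}.

\medskip
\emph{Step 4: $F=D$.} Let $y$ be the product of the letters outside $F$. By Step 3, $u\le y\le w$ and $\ell(y)=l-|F|$. For $j\in D\setminus F$ we have $m_j=0$ by Step 1, so $\sigma_j$ fixes $u_{>j}\la$. Applying the letters to $\la$ from right to left, we get $y\la=u\la$. By Corollary \ref{cord}, $y=u$. Hence $F=D$, and Step 2 completes the proof.\qed

\subsection{Proof of Theorem \ref{t3} (ii)}
The following lemma produces solutions of \eqref{crit} from solutions of the weak inequalities.

\begin{lemma}\label{lraise}
Assume that $u\le w$, $\la\in P$, $w\la=-u\la$, and $\ip\la{\be^\vee}\ge0$ for all $\be\in C(u,w)$. Let $y$ be a maximal element of $\{y\in[u,w]\mid y\la=u\la\}$. Then \eqref{crit} holds with $y$ in place of $u$.
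\end{lemma}

\begin{proof}
Let $\be\in C(y,w)$, so that $y\be>0$. The weight $u\la-ys_\be\la=\ip\la{\be^\vee}y\be$ lies in $Q^+$ by Corollary \ref{cord}. It is nonzero by the maximality of $y$.
\end{proof}

In type $A$, two roots of $\Phi_w$ have negative inner product exactly when they come from positions $a<b<c$ with $w(a)>w(b)>w(c)$. So $321$-avoiding permutations have property (F) by part (i).

Suppose that such $a,b,c$ exist. Put $\la=e_a-e_c$ and $\ga=-w\la\in\Delta^+$, and let $u=ws_\la=s_\ga w$. Then $u\la=\ga$ and $\ell(w)-\ell(u)\ge3$. For $k<a$ and for $k\ge c$ we have $u\omega_k=w\omega_k$, and hence $y\omega_k=u\omega_k$ for all $y\in[u,w]$. So every root $e_i-e_j\in C(u,w)$ satisfies $a\le i<j\le c$, and its inner product with $\la$ is nonnegative. Let $y$ be as in Lemma \ref{lraise}, and let $D$ be a $y$-set.

Assume that $w$ has property (F). By Lemma \ref{lpath}, the roots $\be_j$, $j\in D$, are pairwise orthogonal and their span contains $y\la=\ga$. Orthogonal roots in type $A$ involve disjoint pairs of coordinates, so $\ga=\be_j$ for some $j\in D$. By \eqref{delete}, $y$ is obtained from $u=s_\ga w$ by applying the reflections $s_{\be_i}$, $i\in D\setminus\{j\}$, one after another. By orthogonality, each of these steps goes down in the Bruhat order. Since $y\ge u$, we get $y=u$. But $\dim\ker(u+w)=1<\ell(w)-\ell(u)$, which contradicts \eqref{zero}.\qed

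\subsection{Proof of Theorem \ref{t3} (iii)}
For a set $K$ of nodes of the Dynkin diagram, let $\Delta_K$ be the corresponding root subsystem, $W_K$ its Weyl group, and $w_K$ the longest element of $W_K$. Let $I\ne\emptyset$ be the set of nodes outside the Levi subalgebra. Thus $\Phi_w$ consists of the positive roots whose support meets $I$.

Suppose that $I=\{i\}$ and that $\be,\be'\in\Phi_w$ have negative inner product. Then $\be+\be'$ is a root in which $\al_i$ has coefficient at least $2$, and $\be^\vee+\be'^\vee$ is a coroot in which $\al_i^\vee$ has coefficient at least $2$. So $i$ is neither cominuscule nor minuscule. Hence the ``if'' direction follows from part (i). For the converse we use the following lemma.

\begin{lemma}\label{lK}
Assume that $I$ is not a single minuscule or cominuscule node. Then there are a set of nodes $K$ and $i,j\in K\cap I$ such that $w'=w_{K\setminus I}w_K$ is an involution and $\ip{\al_i}{w'\al_j}>0$.
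\end{lemma}

\begin{proof}
Let $|I|\ge2$. Take for $K$ a path whose ends $i,i'$ lie in $I$ and whose other nodes do not. The diagram automorphism $-w_K$ preserves $\{i,i'\}$, so $w'$ is an involution. Define $j$ by $\al_j=-w_K\al_{i'}$. The root $-w'\al_j=w_{K\setminus I}\al_{i'}$ is dominant for $W_{K\setminus I}$, so its support is all of $K\setminus\{i\}$. Hence its inner product with $\al_i$ is negative.

Let $I=\{i\}$. There is a connected $K\ni i$ such that the fundamental weight of $\Delta_K$ at $i$ is a root $\ga$ of the same length as $\al_i$. In Bourbaki's numbering one can take $K$ as follows.
\begin{itemize}
\item Types $B_n$, $C_n$, $D_n$: $K=\{i-1,\dots,n\}$.
\item Type $E_n$: $K=\{1,\dots,7\}$ for $i=1$ and $n\ge7$; $K=\{1,\dots,6\}$ for $i=2$; $K=\{1,\dots,5\}$ for $i=3$; $K=\{2,\dots,i+1\}$ for $4\le i<n$; and all nodes for $i=n=8$.
\item Type $F_4$: $K=\{i-1,i,i+1\}$ for $i=2,3$, and all nodes for $i=1,4$.
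\item Type $G_2$: both nodes.
\end{itemize}
Since $\ga$ is dominant for $W_K$, the set $\Phi_{s_\ga}$ consists of the positive roots of $\Delta_K$ which are not orthogonal to $\ga$. This set is $\Phi_{w'}$, so $w'=s_\ga$. Finally $\ip{w'\al_i}{\al_i^\vee}=\ip{\al_i-\ga}{\al_i^\vee}=1$, and we take $j=i$.
\end{proof}

We first show that $w'$ does not have property (F). The set $\Phi_{w'}$ consists of the positive roots of $\Delta_K$ whose support meets $I$. Let $\la$ be their sum. Since $w'$ is an involution, $w'\la=-\la$. The number $\ip\la{\al_k^\vee}$ is zero for $k\in K\setminus I$ and positive for $k\in K\cap I$. So Lemma \ref{lraise} applies to the pair $(1,w')$. It gives $y\le w'$ such that $\la$ solves \eqref{crit} for the pair $(y,w')$ and $y\la=\la$. The last equality implies $y\in W_{K\setminus I}$.

Both $\al_i$ and $-w'\al_j$ lie in $\Phi_{w'}$. They are distinct, because their inner product is negative. Hence $w'$ has a reduced word which begins with $s_i$ and ends with $s_j$, and these two roots are its first and last roots $\be_k$. Every $y$-set for this word contains the first and the last position, since $i,j\in I$. By Lemma \ref{lpath} (ii), equality \eqref{zero} fails for $(y,w')$.

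It remains to pass from $w'$ to $w$. Since $\Phi_w\cap\Delta_K=\Phi_{w'}$, we have $w=w'x$ with $x$ of minimal length in $W_Kx$. Right multiplication by $x$ is an isomorphism from $[1,w']$ onto $[x,w]$, and $x^{-1}$ maps the positive roots of $\Delta_K$ to positive roots. Therefore $C(yx,w)=x^{-1}C(y,w')$, and $x^{-1}\la$ solves \eqref{crit} for the pair $(yx,w)$. Both sides of \eqref{zero} are the same for $(yx,w)$ as for $(y,w')$. So $w$ does not have property (F).\qed

\end{document}
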